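# A Bound on the Coarsening Exponent of the Bose Gas

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Experiments in box traps can now follow the growth of a Bose condensate out of an incoherent gas. They find a coherence length $\ell(t)\sim t^{1/z}$ with $z$ close to 2 [1,2], accompanied in three dimensions by a decaying tangle of vortex lines [3]. This is slower than one might expect of a fluid that carries sound. Indeed, Damle, Majumdar and Sachdev [4] proposed that the Josephson precession of the phase creates a new universality class with $z=1$, in which the condensate grows as $t^d$ in $d$ dimensions. Their evidence was a linear model without vortices, and simulations of the Gross–Pitaevskii (GP) equation analysed with a single growing length. They left open the exponent of the stochastic Model F [5], and suggested that conservation of energy and momentum might set the isolated gas apart from it.

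Later work favours larger values of $z$. In $d=2$, Groszek and Billam find values between about 1.5 and 1.9 for the conservative gas [6], and Nam, Kim and Lee find $\ell\sim(t\ln t)^{1/2}$ for the related Model E [7]. Vortex-tangle arguments [8] and kinetic theories [9] give $z=2$ up to logarithms. These conclusions rest on simulations, closure approximations or modelled vortex motion. We know of no proof that excludes any exponent between 1 and 2.

Here we ask whether the Josephson term can make ordering faster than diffusive, and we treat two nonlinear lattice models without approximation. The first is an *isolated* gas: the phase-only model of Ref. [4] with its vortices restored, and with arbitrarily rare random collisions that conserve energy and particle number. The second is Model F, including its GP streaming term. For both we prove an inequality between the growth exponents of three lengths: the domain size $\ell$, the vortex spacing $\ell_V$, and the length $\ell_F$ set by the excess free energy. In short,

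$$
\ell_F\,\ell_V\ \lesssim\ \ell\;t^{1/2}.
$$

No scaling hypothesis enters this inequality. If the three lengths grow with one exponent, as in the single-length scaling used in Ref. [4], it gives

$$
z\ge2
$$

for every strength of the Josephson coupling. We also prove, with no scaling hypothesis, that the exponent of $\ell_F$ is at most $3/4$ in the isolated gas, and at most $1/2$ for the stochastic GP equation with any nonzero damping.

These results hold for $d\ge3$ and low positive temperature. They need some noise, however weak, so they do not settle the strictly deterministic GP equation. We do not prove the matching bound $z\le2$.

The closest earlier argument is the heuristic energy scaling of Bray and Rutenberg [10]. Kohn and Otto [11] obtained rigorous coarsening bounds for deterministic gradient flows by pairing a dissipation inequality with a static one, and we follow that plan. Bounds on vortex velocities by dissipation [12] and on currents by entropy production [13] are also known, as is the gradient-flow structure of purely relaxational spin dynamics [14]. The difficulties here are that the Josephson term changes the phase without dissipation, and that thermal vortex rings never disappear.

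Section 2 defines the models and lengths and states the theorem. Section 3 bounds the rate of phase slips in the isolated gas, and Section 4 does the same for Model F. Section 5 relates vortex cores to the free energy and derives the exponent inequality. Section 6 shows that causality forces vortices to survive. We conclude in Section 7.

## 2. Scaling Predictions and Exact Bounds

We work on a periodic cubic lattice of $N=L^d$ sites, with $L$ a power of two. Each site carries a complex order parameter $\psi_x$, with phase $\phi_x$, and a real density fluctuation $m_x$. The energy is

$$
{\cal F}=\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big[u(|\psi_x|^2-1)^2+\frac12(m_x+b|\psi_x|^2)^2\Big],\qquad u>0. \tag{1}
$$

Let $\pi\propto e^{-{\cal F}/T}$ be the Gibbs distribution. For $d\ge3$ it has long range order at low $T$ [15].

In the **isolated gas**, $\psi_x=e^{i\phi_x}$, $b=0$, and

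$$
\dot\phi_x=g\,m_x,\qquad \dot m_x=g\sum_{y\sim x}\sin(\phi_y-\phi_x). \tag{2}
$$

In addition, the two values of $m$ on each bond are exchanged at the times of an independent Poisson process of rate $\gamma>0$. Such collisions are a standard device in the theory of heat conduction [16]. Both ${\cal F}$ and $\sum_xm_x$ are conserved.

In **Model F**, writing $\partial_x=2\,\partial/\partial\psi_x^*$ and $\Delta$ for the lattice Laplacian,

$$
\dot\psi_x=-(\Gamma+i\Gamma')\,\partial_x{\cal F}+ig\psi_x\frac{\partial{\cal F}}{\partial m_x}+\theta_x,\qquad
\dot m_x=\lambda\Delta\frac{\partial{\cal F}}{\partial m_x}-g\frac{\partial{\cal F}}{\partial\phi_x}+\zeta_x . \tag{3}
$$

Here $\Gamma,\lambda>0$, while $\Gamma'$, $g$ and $b$ are arbitrary. The real components of the $\theta_x$ are independent white noises of strength $2\Gamma T$. The noise $\zeta$ is the lattice divergence of independent white noises of strength $2\lambda T$ on the bonds. For $g=b=0$ the first equation is the stochastic GP equation.

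The initial state is short range correlated, with random phases. Let the $\xi_x$ be independent standard complex Gaussians. Let $G$ be a real kernel of finite range, even in each coordinate, whose Fourier transform has no zeros. We take $\psi(0)=G*\xi$ in Model F, and its phase factor in the isolated gas. The $m_x(0)$ are independent, identically distributed Gaussians with the same mean as under $\pi$. A broad kernel and a small variance of $m$ give the isolated gas a low energy.

Brackets denote averages over this translation invariant ensemble. Constants $C,c>0$ may depend on the model and the initial state, but not on time or on any of the lengths below.

**Free energy.** Let $f$ be the density of the ensemble at time $t$ relative to $\pi$, and set

$$
h(t)=N^{-1}\langle\ln f\rangle\ge0,\qquad \sigma(t)=-\dot h(t)\ge0 . \tag{4}
$$

Then $Th$ is the excess free energy per site. For the isolated gas we take $T$ to be the equilibrium temperature at its energy, so that $h$ is the entropy per site still to be produced. The proofs do not depend on this choice. The initial energy and entropy are $O(N)$, so $h(0)\le C$.

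**Vortices.** To discard small thermal rings we average over blocks:

$$
s_x=\frac{2\psi_x}{1+|\psi_x|^2},\qquad \Psi_x=a^{-d}\sum_{y\in x+[0,a)^d}s_y . \tag{5}
$$

The block size $a$ is a power of two with $a_0\le a\le L/2$, where $a_0\ge32$ is a constant fixed in Section 5. Since $|s_x|\le1$, neighbouring values of $\Psi$ differ by at most $2/a\le1/16$.

We call $x$ a *core* site if $|\Psi_x|<1/2$, and write $I_x$ for the indicator of this event. The core fraction is

$$
v_a(t)=\langle I_0\rangle\ \ \text{(Model F)},\qquad v_a(t)=\max_y\langle I_0(1+m_y^2)\rangle\ \ \text{(isolated gas)} .
$$

Consider an $R\times R$ square in the $(x_1,x_2)$ plane. We call it *quiet* if its boundary has no core site and the polygon through the boundary values of $\Psi$ does not wind around the origin. Let $P_a(R,t)$ be the probability that it is not quiet. A plaquette without core sites has zero winding, and windings add, so

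$$
P_a(R,t)\le(R+1)^2v_a(t). \tag{6}
$$

**Three lengths.** We pass to infinite volume by taking the upper limits of $h$, $v_a$ and $P_a$ as $L\to\infty$. The density of nonthermal vortices is measured by

$$
n(t)=\sup_{a\ge a_0}a^{-3}\max\big\{v_a(t)-e^{-\sqrt a},\,0\big\}. \tag{7}
$$

We will see that $n=0$ in equilibrium. Vortex lines a distance $r$ apart occupy a fraction of order $a^2/r^2$, so for them $n$ equals $r^{-2}$ up to logarithms. Let $a(t)$ be the smallest allowed block size above $(\ln t)^3$, and define

$$
\ell_F=h^{-1/2},\qquad \ell_V=n^{-1/2},\qquad \ell=\min\{R:\ P_{a(t)}(R,t)\ge1/5\}. \tag{8}
$$

Thus $\ell$ is the size at which a loop has a fair chance of enclosing circulation. Three similar lengths were compared numerically in Ref. [7]. Let

$$
\beta=\liminf_{t\to\infty}\frac{\ln\ell(t)}{\ln t},
$$

and define $\beta_F$ and $\beta_V$ in the same way. For power law growth, with or without logarithmic corrections, $\beta=1/z$.

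**Theorem.** *Let $d\ge3$. There is $T_0(d,u)>0$ such that, for $0<T\le T_0$:*

*(i) In both models, $\beta_F\le\beta_V\le\beta$.*

*(ii) In both models, $\beta_F+\beta_V\le\beta+\tfrac12$.*

*(iii) In the isolated gas, and in Model F with $b=0$, $\beta\le1$. Hence $\beta_F\le\tfrac34$.*

*(iv) For the stochastic GP equation ($g=b=0$), $\beta_F\le\tfrac12$.*

Single-length scaling predicts $n\sim\ell^{-2}$ and $h\sim\ell^{-2}\ln\ell$ [10]. The three exponents are then equal, and (ii) gives $z\ge2$. One may object that unrelaxed sound waves also store free energy, of order $t^{-d/2}$ in linearized theory. The conclusion survives this addition.

**Corollary.** *In the setting of the Theorem, suppose that $\ell=t^{1/z+o(1)}$, $n\le t^{o(1)}\ell^{-2}$ and $h\le t^{o(1)}(\ell^{-2}+t^{-d/2})$. Then $z\ge2$.*

*Proof.* The assumption on $n$ and (i) give $\beta_V=\beta$, so $\beta_F\le1/2$ by (ii). The assumption on $h$ gives $\beta_F\ge\min(\beta,d/4)$. Since $d/4>1/2$, we get $\beta\le1/2$. ∎

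Within the scaling theory the condensate density is proportional to $\ell^d$. It can therefore grow no faster than $t^{d/2+o(1)}$.

## 3. A Phase-Only Model With Vortices

We first construct an observable that responds to vortex motion but not to sound. Choose a smooth function $\chi(r)$ that vanishes near $r=0$ and equals 1 for $r\ge1/4$. Let $x_1,\dots,x_{4R}$ be the boundary sites of a square, in cyclic order. Define

$$
W=\oint\chi(|w|)\,d\arg w , \tag{9}
$$

where the integral runs along the polygon with vertices $\Psi_{x_j}$. This is a smooth function of $\psi$. If no $x_j$ is a core site, it equals $2\pi$ times the winding number.

The next lemma holds for both models. It expresses the familiar fact that circulation changes only by phase slips [17]. We write $p\cdot q={\rm Re}\,p^*q$, and $\nabla_e$ for the difference across a bond $e$.

**Lemma 1.** *Under a variation $\delta\psi_y=\eta_y+i\mu_y\psi_y$, with $\mu$ real,*

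$$
\delta W=\sum_{j=1}^{4R}I_{x_j}\Big[\sum_yU_{jy}\cdot\eta_y+\sum_eV_{je}\nabla_e\mu\Big]. \tag{10}
$$

*The coefficients depend on $\psi$ only, and for each $j$ they obey $\sum_y\sup_\psi|U_{jy}|+\sum_e\sup_\psi|V_{je}|\le C$.*

*Proof.* Put $r=|w|$. The exterior derivative of $\chi\,d\arg w$ is $\chi'(r)/r$ times the area form, so

$$
\delta W=\oint\frac{\chi'(r)}{r}\,{\rm Im}(\delta w^*\,dw).
$$

On the edge from $\Psi_{x_j}$ to $\Psi_{x_{j+1}}$, split $\delta w$ into $i\mu_{x_j}w$ and a remainder.

Since ${\rm Im}((iw)^*dw)=-r\,dr$, the first part contributes $-\mu_{x_j}(\chi_{j+1}-\chi_j)$, where $\chi_j=\chi(|\Psi_{x_j}|)$. Summing by parts around the loop gives

$$
\sum_j(\chi_j-1)(\mu_{x_j}-\mu_{x_{j-1}}).
$$

This has the form (10), because $\chi_j=1$ unless $x_j$ is a core site.

The remainder is a convex combination of the averages, over the blocks at $x_j$ and $x_{j+1}$, of

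$$
s'(\psi_y)\eta_y+i(\mu_y-\mu_{x_j})s_y .
$$

Here $s'$ is the derivative of the map $\psi\mapsto s$, and it has norm at most 2. Write $\mu_y-\mu_{x_j}$ as a sum of at most $da$ bond differences along a fixed path. The edge has length at most $2/a$, which cancels the factor $a$. Finally, if $x_j$ is not a core site, then $r\ge7/16$ on the whole edge, and $\chi'$ vanishes there. ∎

Fix a smooth function $\Phi$ with $0\le\Phi\le1$, $\Phi(0)=0$, and $\Phi(W)=1$ for $|W|\ge1$. Put $p(t)=\langle\Phi(W)\rangle$. Then

$$
p(t)\le P_a(R,t)\le p(t)+4R\,v_a(t). \tag{11}
$$

**Proposition.** *In both models, for all $L$, $a$ and $R$,*

$$
|\dot p|\le CR\sqrt{\sigma\,v_a}. \tag{12}
$$

*Proof for the isolated gas.* The flow (2) preserves $\pi$, so only collisions change $h$. Let $f^e$ denote $f$ with the two values of $m$ on the bond $e$ exchanged. The distribution $\pi$ is invariant under this exchange, so

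$$
N\sigma=\frac\gamma2\sum_e\int(f^e-f)\ln\frac{f^e}{f}\,d\pi\ \ge\ 2\gamma\sum_eD_e,\qquad D_e=\int\big(\sqrt{f^e}-\sqrt f\big)^2d\pi .
$$

By translation invariance, $D_e\le\sigma/2\gamma$ for every bond.

The exchange reverses $\nabla_em$ and leaves the phases alone. For any function $O$ of the phases, the Cauchy–Schwarz inequality therefore gives

$$
|\langle O\,\nabla_em\rangle|=\frac12\Big|\int O\,\nabla_em\,(f-f^e)\,d\pi\Big|
\le\Big[\frac{\sigma}{2\gamma}\,\big\langle O^2(\nabla_em)^2\big\rangle\Big]^{1/2}. \tag{13}
$$

Here we factored $f-f^e$ as a difference of squares and used $(\sqrt f+\sqrt{f^e})^2\le2(f+f^e)$.

Collisions do not change $W$. Lemma 1, with $\eta=0$ and $\mu=gm$, thus gives

$$
\dot p=g\sum_{j,e}\big\langle\Phi'(W)\,I_{x_j}V_{je}\,\nabla_em\big\rangle .
$$

Apply (13) to each term and use $\langle I_{x_j}(\nabla_em)^2\rangle\le4v_a$. Summing over $e$ and $j$ gives (12), with a constant proportional to $|g|\gamma^{-1/2}$. ∎

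## 4. Coarsening in Model F: The Stochastic Canonical Dynamics

We now prove the Proposition with amplitude fluctuations and the GP term present. The streaming terms of Eq. (3) act on an observable as $O\mapsto\{O,{\cal F}\}$, where

$$
\{O,O'\}=\sum_x\Big[-\Gamma'\,\partial_xO\cdot i\partial_xO'+g\Big(\frac{\partial O}{\partial\phi_x}\frac{\partial O'}{\partial m_x}-\frac{\partial O}{\partial m_x}\frac{\partial O'}{\partial\phi_x}\Big)\Big].
$$

Each term is an antisymmetric combination of two commuting, divergence-free derivatives, so a bracket integrates to zero over phase space. Applying this to $\{O,fe^{-{\cal F}/T}\}$ gives

$$
\langle\{O,{\cal F}\}\rangle=T\langle\{O,\ln f\}\rangle . \tag{14}
$$

Let $O$ depend on $\psi$ only. After an integration by parts, the damping and noise contribute $-T\Gamma\sum_x\langle\partial_xO\cdot\partial_x\ln f\rangle$ to its mean rate of change. Adding (14), we obtain

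$$
\frac{d}{dt}\langle O\rangle=\sum_x\big\langle\partial_xO\cdot(\eta_x+i\mu_x\psi_x)\big\rangle, \tag{15}
$$

where

$$
\eta_x=-T(\Gamma+i\Gamma')\,\partial_x\ln f,\qquad \mu_x=gT\,\frac{\partial\ln f}{\partial m_x}.
$$

The streaming terms produce no entropy, as (14) shows with $O=\ln f$. The $H$-theorem for the Fokker–Planck equation therefore reads

$$
N\sigma=T\Gamma\sum_x\big\langle|\partial_x\ln f|^2\big\rangle+T\lambda\sum_e\Big\langle\Big(\nabla_e\frac{\partial\ln f}{\partial m}\Big)^2\Big\rangle .
$$

By translation invariance,

$$
\langle|\eta_y|^2\rangle\le\frac{T(\Gamma^2+\Gamma'^2)}{\Gamma}\,\sigma,\qquad
\langle(\nabla_e\mu)^2\rangle\le\frac{Tg^2}{\lambda}\,\sigma . \tag{16}
$$

Because particle number is conserved, $\sigma$ controls only the gradient of $\mu$. This is all that Lemma 1 requires. Take $O=\Phi(W)$ in (15) and insert (10). By (16) and the Cauchy–Schwarz inequality, both $\langle I_x|\eta_y|\rangle$ and $\langle I_x|\nabla_e\mu|\rangle$ are at most $C\sqrt{\sigma v_a}$. Summing gives (12). ∎

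Since $\int_{t_1}^{t_2}\sigma\,dt\le h(t_1)$, integration of (12) yields, for both models,

$$
|p(t_2)-p(t_1)|\le CR\Big[h(t_1)\int_{t_1}^{t_2}v_a\,dt\Big]^{1/2}. \tag{17}
$$

## 5. Vortex Cores and the Exponent Inequality

Equation (17) is useful only if cores become rare as the free energy decays. The next lemma shows that they do. It is the only step of the proof of the Theorem that uses $d\ge3$ and low temperature.

**Lemma 2.** *For $T\le T_0$ and $a\ge a_0$, every translation invariant ensemble obeys*

$$
\langle I_0\rangle\le a^2h+e^{-a},\qquad v_a\le Ca^3h+e^{-\sqrt a}. \tag{18}
$$

Integrating $m$ out of $\pi$ leaves a nearest-neighbour ferromagnet in $\psi$, independent of $b$. We use two published consequences of its reflection positivity. Norms below are $\ell^2$ norms over the lattice.

*Gaussian domination* [15]: for every complex lattice function $\varphi$,

$$
\Big\langle\exp\Big(T^{-1}\sum_e\nabla_e\varphi\cdot\nabla_e\psi\Big)\Big\rangle_\pi\le\exp\big(\|\nabla\varphi\|^2/2T\big). \tag{19}
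$$

*The chessboard estimate* [18]: tile the lattice by $M=N/a^d$ disjoint blocks, with $L/a$ even. If a reflection invariant block event occurs in all blocks with probability $q^M$, then it occurs in any $k$ given blocks with probability at most $q^k$.

*Proof of Lemma 2.* Let $A$ be the event that in every block of the tiling the average of $s$ has modulus below $1/2$. The first three steps show that

$$
\pi(A)\le e^{-2N/a^2}. \tag{20}
$$

*Step 1: amplitude fluctuations.* Let $B$ be the event $\sum_x(|\psi_x|^2-1)^2>N/64$. It is empty for the isolated gas. In Model F, restricting to $|\psi_x-1|\le\sqrt T$ shows that the partition function of $\psi$ is at least $(cT)^N$. Use half of the on-site energy to penalize $B$ and the other half to make the integrals converge. This gives

$$
\pi(B)\le\big(CT^{-1}e^{-u/128T}\big)^N\le e^{-N}
$$

for small $T$.

Let $\Pi$ replace a field by its block averages. We have $|\psi-s|\le\frac12\big||\psi|^2-1\big|$ and $\big||\psi|-1\big|\le\big||\psi|^2-1\big|$. On $A\setminus B$ it follows that $\|\psi\|\ge\frac78\sqrt N$ and $\|\Pi\psi\|\le\frac9{16}\sqrt N$. Hence

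$$
\|(1-\Pi)\psi\|>\tfrac14\sqrt N . \tag{21}
$$

*Step 2: separation of scales.* Let $\epsilon(k)$ be the eigenvalues of $-\Delta$. Put $K_j=2^j/a$ for $0\le j\le J$, where $J$ is the first index with $K_J^2\ge4d$. Let $Q_j$ project on the modes with $0<\epsilon(k)\le K_j^2$. The number $N_j$ of these modes is at most $CK_j^dN$.

The Poincaré inequality in a block gives $\|(1-\Pi)Q_0\psi\|\le a\|\nabla Q_0\psi\|$. Also $\|(Q_j-Q_{j-1})\psi\|\le2\|\nabla Q_j\psi\|/K_j$. Therefore

$$
\|(1-\Pi)\psi\|\le2\sum_j\|\nabla Q_j\psi\|/K_j .
$$

Set $r_j=c_0(2^{-j}+K_j^{1/2})$, with $c_0(d)$ so small that $2\sum_jr_j\le1/4$. By (21), on $A\setminus B$ there is a $j$ for which

$$
\|\nabla Q_j\psi\|^2\ge r_j^2K_j^2N. \tag{22}
$$

*Step 3: the cost of each scale.* Let $Y$ be the vector of the $2N_j$ real coordinates of $\nabla Q_j\psi/\sqrt T$ in an orthonormal basis. Equation (19) says that $\langle e^{X\cdot Y}\rangle_\pi\le e^{|X|^2/2}$ for every vector $X$. Averaging over $X$ with independent centred Gaussian components of variance $1/2$ gives $\langle e^{|Y|^2/4}\rangle_\pi\le2^{N_j}$. The probability of (22) is thus at most

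$$
\exp\big[-N\big(r_j^2K_j^2/4T-CK_j^d\big)\big].
$$

For $d\ge3$ we have $K_j^d\le CK_j^3\le C'r_j^2K_j^2$. Also $r_jK_j\ge c_0/a$. For small $T$ the probability is therefore at most $e^{-3N/a^2}$. Summing over the $J+1\le C\ln a$ scales and adding $\pi(B)$ proves (20) for large $a_0$, since $N/a^2\ge a$.

*Step 4: leaving equilibrium.* Let $Z$ count the blocks of the tiling in which the average of $s$ has modulus below $1/2$, and put $y=a^{d-2}$. By (20), the chessboard estimate holds with $q\le e^{-2y}$. Expanding the product over blocks gives

$$
\langle e^{yZ}\rangle_\pi\le(1+e^yq)^M\le\exp(Me^{-y}).
$$

We now use the entropy inequality $\langle O\rangle\le Nh+\ln\langle e^O\rangle_\pi$. With $O=yZ$ it gives $yM\langle I_0\rangle\le Nh+Me^{-y}$, which implies the first bound in (18). For Model F the second bound follows at once.

For the isolated gas, the $m_x$ are independent Gaussians of variance $T$ under $\pi$. The entropy inequality with $O=\sum_xm_x^2{\bf 1}(m_x^2>a)/4T$ gives

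$$
\langle m_0^2\,{\bf 1}(m_0^2>a)\rangle\le4T\big(h+2e^{-a/8T}\big).
$$

Hence $v_a\le(1+a)\langle I_0\rangle+4T(h+2e^{-a/8T})$, and the second bound holds for large $a_0$. ∎

*Proof of (i).* By (7) and (18), $n\le Ch$, so $\beta_F\le\beta_V$. If $\kappa<\beta_V$ and $R\le t^\kappa$, then (6) and (7) give

$$
P_{a(t)}(R,t)\le(R+1)^2\big[a(t)^3n(t)+e^{-\sqrt{a(t)}}\,\big]\to0 .
$$

Thus $\ell>t^\kappa$ at all late times, and $\beta\ge\beta_V$. ∎

*Proof of (ii).* We may assume $\beta_F+\beta_V>1/2$, since $\beta\ge0$. Choose exponents $0\le\alpha\le\nu$ with $\alpha+\nu>1$ such that

$$
h(t)\le Ct^{-\alpha},\qquad n(t)\le Ct^{-\nu}.
$$

They can be taken arbitrarily close to $2\beta_F$ and $2\beta_V$. Fix $0<\kappa<(\alpha+\nu-1)/2$, and note that $\kappa<\nu$.

Take a large time $t$ and any $R\le t^\kappa$, and hold the block size fixed at $a=a(t)$. Let $t_j=2^jt$, and let $t_k$ be the first of these times above $t^2$. Apply (11) at time $t$, then (17) on each interval, and then (11) and (6) at time $t_k$. The result is

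$$
P_a(R,t)\le4R\,v_a(t)+(R+1)^2v_a(t_k)+CR\sum_{j<k}\Big[h(t_j)\int_{t_j}^{2t_j}v_a\,d\tau\Big]^{1/2}. \tag{23}
$$

This holds for every $L$. It passes to infinite volume by Fatou's lemma, since $v_a$ is bounded by (18).

Now insert $v_a(\tau)\le Ca^3\tau^{-\nu}+e^{-\sqrt a}$. The last term decays faster than any power of $t$, and the sum over $j$ is geometric. Therefore

$$
P_a(R,t)\le Ca^3\big[t^{\kappa-\nu}+t^{2\kappa-2\nu}+t^{\kappa-(\alpha+\nu-1)/2}\big]+o(1)\ \to\ 0,
$$

uniformly in $R\le t^\kappa$. Hence $\beta\ge\kappa$. Letting $\kappa$ approach $\beta_F+\beta_V-1/2$ proves (ii). ∎

## 6. Causality and the Survival of Vortices

Kibble [19] argued that regions which have not yet communicated must leave vortices between them. We prove a version of this statement that needs no rule for interpolating phases between domains. Throughout this section $b=0$.

By the *data* we mean the independent random variables that determine a history: the $\xi_x$, the $m_x(0)$, and the noises or collision times on sites and bonds. The *flip* reverses the signs of the $\xi_x$ and $\theta_x$ and leaves the other data alone. It preserves the distribution of the data and sends $\psi$ to $-\psi$.

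Fix $0<\varepsilon<1$ and put $\rho=\lceil t^{1+\varepsilon}\rceil$. Let $\tilde s_x$ be the conditional average of $s_x(t)$, given the data in the cube of half-side $\rho$ around $x$. We first need a light cone estimate, which follows from the usual iteration argument [20].

**Lemma 3.** *The mean $\langle|s_x(t)-\tilde s_x|\rangle$ decays faster than any power of $t$, uniformly in large $L$.*

*Proof.* Take $x=0$. Let $(\psi',m')$ be the solution obtained by resampling the data outside the cube, and put $E_y=|\psi_y-\psi'_y|+|m_y-m'_y|$. By Jensen's inequality it suffices to bound $\langle\min(E_0(t),1)\rangle$. For large $t$, $E_y(0)=0$ within distance $k=\lfloor\rho/2\rfloor$ of the origin, and the two solutions share their noise there.

In the isolated gas the forces are Lipschitz, and a collision only exchanges two values of $m-m'$. At these sites, therefore,

$$
\langle E_y(\tau)\rangle\le C\int_0^\tau\max_{|y'-y|\le1}\langle E_{y'}\rangle\,d\tau' .
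$$

Energy conservation bounds $\langle E_y\rangle$ everywhere. Iterating $k$ times gives $\langle E_0(t)\rangle\le C(Ct)^k/k!$, which suffices.

In Model F, both the precession and the on-site part of the GP term leave $|\psi_y|$ unchanged. For integer $q\ge1$, Itô's formula, Hölder's inequality and translation invariance give

$$
\frac d{dt}\langle|\psi_y|^{2q}\rangle\le-c\,\langle|\psi_y|^{2q+2}\rangle+C_q\big(1+\langle|\psi_y|^{2q}\rangle\big).
$$

All moments of $\psi_y$ are thus bounded uniformly in time. By the same Itô equation and Doob's inequality, so are the moments of its maximum over any unit time interval. Outside an event whose probability decays faster than any power of $t$, we then have $|\psi|,|\psi'|\le t^{\varepsilon/4}$ throughout the cube up to time $t$.

In the difference of the two equations the noises cancel, and the term $igm_y(\psi_y-\psi'_y)$ does not change $|\psi_y-\psi'_y|$. Outside the exceptional event, the remaining terms give

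$$
E_y(\tau)\le Ct^{\varepsilon/2}\int_0^\tau\max_{|y'-y|\le1}E_{y'}\,d\tau' .
$$

Iterating,

$$
E_0(t)\le\frac{(Ct^{1+\varepsilon/2})^k}{(k-1)!}\int_0^t\sum_{|y|\le k}E_y\,d\tau .
$$

The mean of the integral grows at most as a power of $t$, because $m$ obeys a linear stochastic heat equation with a source quadratic in $\psi$. The prefactor decays faster than any power. ∎

**Lemma 4.** *For $R=3\rho$ and $a=a(t)$, we have $P_a(R,t)\ge\frac14-o(1)$.*

*Proof.* Let $\tilde\Psi$ be the block average of $\tilde s$. It depends only on data within distance $\rho+a<R/2$, and it is odd under the flip. It also respects translations and reflections, up to a shift of the block.

Call a square *good* if $|\tilde\Psi|\ge1/4$ on its boundary sites and $\tilde\Psi$ has zero winding there. A quiet square is good whenever $|\Psi-\tilde\Psi|\le1/4$ on its boundary. By Lemma 3, it suffices to show that a square fails to be good with probability at least $1/4$.

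We evaluate the local function $\tilde\Psi$ in an auxiliary ensemble. Draw independent data in the slab $0\le x_1<2R$, and extend them so that a shift by $2R$ along $x_1$ acts as the flip. Then $\tilde\Psi$ is antiperiodic along $x_1$.

Consider the two squares $[0,R]\times[0,R]$ and $[R,2R]\times[0,R]$. Each depends on at most $2R$ consecutive layers of data. Each therefore has the same probability of being good as in the original ensemble.

Suppose both are good. Let $\Theta$ and $\Theta'$ be the phase advances of $\tilde\Psi$ from $x_1=0$ to $x_1=2R$ along the lines $x_2=0$ and $x_2=R$. When the two circulations are added, the shared side cancels, and the two outer sides cancel by antiperiodicity. Thus $\Theta=\Theta'$. Antiperiodicity also makes $\Theta$ an odd multiple of $\pi$, so it is not zero.

Assign to each line the sign of its phase advance, or zero if $|\tilde\Psi|<1/4$ somewhere on it. The two signs depend on disjoint data, so they are independent. By reflection in $x_1$, each is as likely to be positive as negative. They are therefore equal and nonzero with probability at most $1/2$.

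It follows that at least one of the squares fails to be good with probability at least $1/2$. Each one fails with probability at least $1/4$. ∎

*Proof of (iii).* Lemma 4 gives $\ell(t)\le3\lceil t^{1+\varepsilon}\rceil$ at all late times, for every $\varepsilon$. So $\beta\le1$. By (i) and (ii), $2\beta_F\le\beta_F+\beta_V\le3/2$. ∎

*Proof of (iv).* For $g=0$ we have $\mu=0$ in (15). Then (16) gives, for any block size,

$$
\Big|\frac d{dt}\langle|\Psi_0|^2\rangle\Big|\le C\sqrt\sigma .
$$

Suppose $\beta_F>1/2$. In infinite volume, the change of $\langle|\Psi_0|^2\rangle$ between $t$ and any later time is at most

$$
C\sum_{j\ge0}\big[2^jt\,h(2^jt)\big]^{1/2},
$$

and this tends to zero as $t\to\infty$.

Choose $a$ between $t^2$ and $2t^2$. The $\tilde s_x$ have mean zero and are independent at separations above $2\rho$. Lemma 3 then gives $\langle|\Psi_0(t)|^2\rangle\le C(\rho/a)^d+o(1)$, which also tends to zero. At a sufficiently late time $t'$, however, (18) gives $\langle I_0\rangle\le1/2$, and hence $\langle|\Psi_0(t')|^2\rangle\ge1/8$. For large $t$ this is a contradiction. ∎

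## 7. Conclusion

The inequalities have a simple physical reading. Sound travels a distance proportional to $t$, as the linear model of Ref. [4] shows, but it cannot change the circulation around a loop unless a vortex core crosses that loop. In the presence of any collisions or damping, a net motion of cores produces entropy.

A network of line density $\ell^{-2}$ moving at speed $\ell/t$ produces entropy at a rate of at least $\ell^{-2}(\ell/t)^2=t^{-2}$ per site, whatever the growth law. The free energy of the network can supply only about $\ell^{-2}/t$. This limits $\ell^2$ to order $t$, and Eq. (12) is the exact form of the first half of this estimate. For the isolated gas its constant grows as $\gamma^{-1/2}$, so the bound leaves room for a long period of faster growth when collisions are rare.

In summary, we have proved $\beta_F+\beta_V\le\beta+1/2$ for Model F and for an isolated phase-only Bose gas, in $d\ge3$ at low temperature. Single-length scaling with any $z<2$, and in particular with $z=1$, is impossible in these models. This answers the question of Ref. [4] about Model F in the negative in this regime. It also shows that conservation of energy is not enough to produce ballistic coarsening. The bound $z\ge2$ matches the value measured in three dimensions [2].

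The noiseless GP equation, models with conserved momentum, and the reverse bound $z\le2$ remain open. So does $d=2$, where Eq. (12) still holds but the proof of Lemma 2 fails.
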